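# Correlation Length of the noisy Kuramoto Model in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-dimensional noisy Kuramoto model with nearest-neighbour coupling and Gaussian intrinsic frequencies of standard deviation $\sigma$. Simulations have suggested a size-independent correlation length $\xi\sim1/\sigma$. We prove that this law fails at weak disorder when defects are scarce, and we find its replacement. For the full nonlinear dynamics with any inertia, started from aligned phases at low temperature, correlations are Gaussian and $\xi\simeq\sigma^{-1}\sqrt{8\pi/\ln(\sigma\ell)}$, where $\ell=\min(L,\sqrt t)$ for a system of size $L$ at time $t$. The length keeps shrinking and reaches order $\sigma^{-1/2}$ before vortices appear. For arbitrary temperatures and initial conditions, including a quench and the steady state, the same Gaussian gives a sharp upper bound on local order, with $\ell$ the size of the regions that stay free of strained bonds. Above a temperature of order $1/\ln(1/\sigma)$, the overdamped steady state has $\xi\ll1/\sigma$ with no hypothesis on defects.

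**Keywords:** Synchronisation, Kuramoto Model, Quenched Disorder, Langevin Dynamics, Topological Defects

## 1. Introduction

Coupled clocks with different natural rates can settle on a common rhythm, and the Kuramoto model is the standard description of this effect [1]. When each oscillator feels only its neighbours, a large population cannot lock completely [2]. The question is then over what distance the phases stay aligned.

In two dimensions (2D), the noisy model is an XY model driven out of equilibrium by random constant torques. Rouzaire and Levis simulated it [3,4]; see also the recent thesis [5]. They reported exponential steady-state correlations and a length that saturates at $\xi\approx2.3/\sigma$ after a time of order $\sigma^{-2}$, independently of system size and inertia. Their analytical support for $\xi\sim1/\sigma$ consists of scaling arguments.

Other work suggests that logarithms matter. In the *linearised*, noiseless model, Hong, Park and Choi found a mean square phase difference growing as $r^2$ times a logarithm of time or size [6]. The linear approximation has also been used with inertia [7]. Lee et al. found, by simulation and a heuristic argument, that locking is lost when $\sigma\ln L$ is of order one [8]. Linear theory alone cannot settle the matter. Its phase gradients diverge, it has no vortices, and its predictions for phase order are known to fail in some Kuramoto chains [9].

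Here we treat the nonlinear noisy equation rigorously. The logarithm in our formula is that of [6]. What is new is the proof that it governs the actual model, for any inertia and up to $\ln\ell$ of order $1/\sigma$, and that it limits the order in states that contain defects.

Section 2 defines the model. Section 3.1 gives the exact law for an ordered start, and Section 3.2 the upper bound for general states. Section 4 treats higher temperatures and compares with the simulations.

## 2. The Model

On an $L\times L$ periodic square lattice, in the reduced units of [4], the phases obey
$$m\ddot\theta(x)+\dot\theta(x)=\sigma\omega(x)+\sum_{y\sim x}\sin\big(\theta(y)-\theta(x)\big)+\sqrt{2T}\,\nu(x).\tag{1}$$
The $\omega(x)$ are independent standard Gaussians, the $\nu(x)$ are independent white noises, and $m\ge0$. Brackets denote the average over frequencies, noise and initial data, and "av" denotes a spatial or space-time average. As in [4],
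$$C(\mathbf r,t)=\big\langle\cos\big(\theta(\mathbf r,t)-\theta(0,t)\big)\big\rangle,\qquad \xi(t)=\min\{|\mathbf r|:C(\mathbf r,t)\le1/e\}.$$
The length that will replace $1/\sigma$ is
$$\xi_*(\ell)=\frac1\sigma\sqrt{\frac{8\pi}{\ln(\sigma\ell)}}.$$
Unless stated otherwise, the constants in $\lesssim$, $O(\cdot)$ and $c>0$ depend only on $m$.

Let $\nabla$ be the forward lattice gradient and $\nabla^*$ its adjoint. The symbol of $\nabla^*\nabla$ is $\lambda(k)=4-2\cos k_1-2\cos k_2\le8$. With $\mathcal L=m\partial_t^2+\partial_t+\nabla^*\nabla$ and $\mathcal N(u)=u-\sin u$, acting bond by bond, Eq. (1) reads
$$\mathcal L\theta=\sigma\omega+\sqrt{2T}\,\nu+\nabla^*\mathcal N(\nabla\theta).\tag{2}$$
The symbol of $\mathcal L$ satisfies
$$|\lambda-m\Omega^2+i\Omega|\gtrsim\lambda+|\Omega|,\tag{3}$$
because either $m\Omega^2\le\lambda/2$ or $|\Omega|\ge\lambda/(4\sqrt m)$.

As a tool we use a *convex model*, whose solutions carry a hat. For a small $\delta>0$, it replaces $\sin u$ by $U'(u)$, which equals $\sin u$ for $|u|\le\delta$ and continues with slope $\cos\delta$ outside. The difference $d$ of two of its solutions with the same frequencies and noise obeys
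$$\mathcal Ld=\nabla^*(b\nabla d),\qquad0\le b\le\delta^2/2,\tag{4}$$
where $b$ depends on the bond and on time.

## 3. Results

### 3.1 Dynamics without Defects

**Theorem 1.** *For each $m\ge0$ there is $\varepsilon_0>0$ with the following property. Start Eq. (1) from aligned phases at rest, with $L\le\infty$. Suppose that $\ell=\min(L,\sqrt t)\ge4$ and*
$$\varepsilon^2:=\sigma^2\ln^2\ell+T\ln\ell\,\ln t\le\varepsilon_0^2 .$$
*Then, for $1\le r=|\mathbf r|\le\ell/2$,*
$$C(\mathbf r,t)=\exp\Big\{-\frac{\sigma^2r^2}{8\pi}\Big[\ln\frac\ell r+O(1)\Big]\Big\}+O\Big(\varepsilon^2\sigma r\sqrt{\ln\ell}+\sqrt{T\ln\ell}+\frac1\ell\Big).\tag{5}$$
*With probability $1-O(1/\ell)$, all neighbouring phase differences in a given $\ell\times\ell$ square stay $O(\varepsilon+1/\ell)$ up to time $t$.*

Fix $\gamma>0$ and let $\sigma\to0$ with $\ell\ge\sigma^{-1-\gamma}$, so that $\ln\ell\le(1+1/\gamma)\ln(\sigma\ell)$. For $r\lesssim\xi_*$, Eq. (5) gives
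$$C(\mathbf r,t)=e^{-r^2/\xi_*^2}+O(\varepsilon^2)+o(1),\qquad \xi=\xi_*(\ell)\,[1+O(\varepsilon^2)+o(1)],\tag{6}$$
with constants depending also on $\gamma$. This has three consequences.

- **Size.** For $t\ge L^2$ the length has a plateau $\xi_*(L)$, which decreases with $L$. At $T=0$ the plateau lasts forever.
- **Time.** In the infinite system $\xi$ does not saturate at $t\sim\sigma^{-2}$. For $T\le\sigma^2$ and $\ln t=\sigma^{-a}$ with $0<a<1$, one gets $\xi\simeq4\sqrt\pi\,\sigma^{-1+a/2}$. For $\ln t=c/\sigma$, one gets $\xi\asymp\sigma^{-1/2}$.
- **Inertia.** The mass enters only the error terms.

#### 3.1.1 Spin Waves

Let $G_\lambda(s)$ be the causal Green function of $m\partial_s^2+\partial_s+\lambda$, and let $I_\lambda(s)=\int_0^sG_\lambda$. For $0<\lambda\le8$ and $0\le n\le6$,
$$|\partial_\lambda^nG_\lambda|\lesssim s^ne^{-c\lambda s},\qquad|\dot G_\lambda|\lesssim e^{-c\lambda s},\qquad I_\lambda=\lambda^{-1}[1+O(e^{-c\lambda s})].\tag{7}$$
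This is clear for $m=0$. For $m>0$ one has $G_\lambda=(e^{z_+s}-e^{z_-s})/\sqrt{1-4m\lambda}$, where the roots $z_\pm$ of $mz^2+z+\lambda$ have real part at most $-\min(\lambda,1/(2m))$. This proves the case $n=0$ when $\lambda\le1/(8m)$. For larger $\lambda$, use $|G_\lambda|\le(s/m)e^{-s/(8m)}$. The other bounds follow from $\partial_\lambda G=-G*G$ and $m\dot G+G=1-\lambda I=\lambda\int_s^\infty G$.

Taking zero initial data, define
$$\phi=\sigma\mathcal L^{-1}\omega,\qquad\chi=\sqrt{2T}\,\mathcal L^{-1}\nu,\qquad\mathcal K=\nabla\mathcal L^{-1}\nabla^* .$$

Choose a smooth dyadic partition of unity $p_0,\dots,p_J$ of the nonzero lattice momenta, with $p_j$ supported in $|k|\asymp2^{-j}$ and $2^J\asymp L$. Let $P_j$ be the corresponding Fourier multipliers. We regard all fields as periodic functions on $\mathbb Z^2$ and set
$$w_j(y)=4^{-j}\big(1+2^{-j}|y|\big)^{-6},\qquad\text{so that}\quad w_j*w_j\lesssim w_j .$$
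Integration by parts gives the following *kernel bound*. A multiplier supported in $|k|\lesssim2^{-j}$, whose derivatives of order $n\le6$ are $O(2^{jn})$, has a kernel that is $O(w_j)$.

Write $D_hf=f(\cdot+h)-f$.

**Lemma 1.** *Let $\ell=\min(L,\sqrt t)$ and $1\le|h|\le|z|\le\ell/2$. At time $t$,*
$$\langle(D_h\phi)^2\rangle=\frac{\sigma^2|h|^2}{4\pi}\Big[\ln\frac{\ell}{|h|}+O(1)\Big],\qquad\langle(D_zD_h\phi)^2\rangle=\frac{\sigma^2|h|^2}{2\pi}\Big[\ln\frac{|z|}{|h|}+O(1)\Big].$$

*Proof.* The first variance is $\sigma^2L^{-2}\sum_{k\ne0}|e^{ik\cdot h}-1|^2I_\lambda^2$. Since $|I_\lambda|\lesssim\min(t,1/\lambda)$, the ranges $|k|<1/\ell$ and $|k|>1/|h|$ contribute $O(\sigma^2|h|^2)$. Between them, the summand is
$$(k\cdot h)^2|k|^{-4}+O\big(|h|^4+|h|^2|k|^{-2}e^{-c|k|^2t}\big).$$
Dropping the error and replacing the sum by an integral each cost $O(\sigma^2|h|^2)$. The integral gives the stated logarithm.

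The second variance has the extra factor $2-2\cos(k\cdot z)$. The ranges $|k|\lesssim1/|z|$ and $|k|\gtrsim1/|h|$ again contribute $O(\sigma^2|h|^2)$. Between them, the constant $2$ gives the logarithm. By (7) and the kernel bound, the cosine contributes $O(\sigma^2|h|^2(2^j/|z|)^6)$ in shell $j$. Summing over $2^j\lesssim|z|$ gives $O(\sigma^2|h|^2)$. ∎

#### 3.1.2 Thermal Fluctuations

Thermal gradients can be much larger than $1/\xi$, so we bound their effect separately. We couple two solutions through their noise, as is done for convex interface models [10].

**Lemma 2.** *For small $\delta$, let $\hat\vartheta$ solve the convex model with $\sigma=0$ and zero initial data. Then $\langle(D_h\hat\vartheta)^2\rangle\lesssim T\ln L$ for all $h$ and all times.*

*Proof.* We may assume $T>0$, and we subtract the spatial mean from all fields. Let $\hat\vartheta'$ be driven by the same noise but start from the invariant measure. In that measure the phases have density proportional to $e^{-\sum U(\nabla\theta)/T}$, and the velocities are Maxwellian if $m>0$.

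The Brascamp–Lieb inequality [11] states that a density $e^{-V}$ with $V''\ge A$, for a constant positive matrix $A$, has covariance at most $A^{-1}$. As $U$ is even and $U''\ge\cos\delta$,
$$\langle\hat\vartheta'(x)^2\rangle\lesssim TL^{-2}\sum_{k\ne0}\lambda^{-1}\lesssim T\ln L .$$

The difference $d=\hat\vartheta-\hat\vartheta'$ obeys (4). Using $\ell^2$ norms, set
$$E=\tfrac12\|d\|^2+m(d,\dot d)+m^2\|\dot d\|^2+m\|\nabla d\|^2\ge\tfrac14\|d\|^2 .$$
Since $\|\nabla\dot d\|^2\le8\|\dot d\|^2$,
$$\dot E=-m\|\dot d\|^2-\|\nabla d\|^2+(\nabla d+2m\nabla\dot d,\,b\nabla d)\le-\big(1-\tfrac12\delta^2-2m\delta^4\big)\|\nabla d\|^2\le0 .$$
Hence $\langle\|d\|^2\rangle\le4\langle E(0)\rangle\lesssim L^2T\ln L$. Translation invariance finishes the proof. ∎

#### 3.1.3 Nonlinear Corrections

In the supremum norm, the operator $\mathcal K$ loses a factor $\ln L$. To reach $\ln\ell\sim1/\sigma$ we use a Littlewood–Paley square function and a paraproduct-type estimate [12]. For continuous $f(x,s)$ with $0\le s\le t$, let
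$$f_j^\sharp(x)=\sup_s|P_jf(x,s)|,\qquad[f]^2=\max_x\sum_j\big(w_j*(f_j^\sharp)^2\big)(x),\qquad\|f\|_*=\sup|f|+\sqrt J\,[f].$$

**Lemma 3.** *Uniformly in $L$ and $t$:*

1. *If $f$ has zero spatial mean, then $\sup|f|\lesssim\sqrt J[f]$, and $\mathrm{av}_x|f|^2\lesssim[f]^2$ at each time.*
2. *$\|\mathcal Kf\|_*\lesssim\|f\|_*$.*
3. *$\|fg\|_*\lesssim\|f\|_*\|g\|_*$.*

*Proof.* Write $P_j=\tilde P_jP_j$, where $\tilde P_j$ selects a slightly wider shell. The kernel bound and Cauchy–Schwarz give, pointwise,
$$\sum_j|P_jf|^2\lesssim[f]^2,\qquad|\nabla P_jf|\lesssim2^{-j}[f].\tag{8}$$
Item 1 follows by Cauchy–Schwarz and Plancherel.

By (7), the kernel of $\nabla G(s)\nabla^*\tilde P_j$ is $O(4^{-j}e^{-c4^{-j}s}w_j)$. Integrating in $s$ gives $(\mathcal Kf)_j^\sharp\lesssim w_j*f_j^\sharp$, so $[\mathcal Kf]\lesssim[f]$. As $\mathcal Kf$ has zero mean, item 2 follows from item 1.

For item 3, fix $x,s,j$. Let $F=\sum_{i\le j}P_if$ and $a_f=(f-F)(x,s)$. By (8), $|a_f|\lesssim\|f\|_*$. We claim that
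$$\big(w_j*|f(\cdot,s)-a_f|^2\big)(x)\lesssim[f]^2.\tag{9}$$
By (8), $f-F$ has gradient $O(2^{-j}[f])$, so its contribution satisfies (9).

To treat $F$, take any square of side $2^j$. Choose a Schwartz function $\beta$ at that scale, with $|\beta|\ge1$ on the square and spectrum in $|k|\le c2^{-j}$. The spectra of $\beta P_if$, $i\le j$, have bounded overlap. Therefore
$$\sum_y|\beta F|^2\lesssim\sum_y|\beta|^2\sum_i|P_if|^2\lesssim4^j[f]^2 .$$
Summing over squares with the weight $w_j$ proves (9).

Now apply $P_j$ to $fg=(f-a_f)(g-a_g)+a_fg+a_gf-a_fa_g$. It annihilates the constant, and (9) gives
$$(fg)_j^\sharp\lesssim[f][g]+\|f\|_*\,g_j^\sharp+\|g\|_*\,f_j^\sharp .$$
Thus $[fg]\lesssim\sqrt J[f][g]+\|f\|_*[g]+\|g\|_*[f]$, which proves item 3. ∎

**Lemma 4.** *For $t\ge1$, with probability $1-O(1/L)$,*
$$\|\nabla\phi\|_*\lesssim\sigma\ln L,\qquad\|\nabla\chi\|_*\lesssim\sqrt{T\ln L\,\ln(Lt)} .$$

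*Proof.* The kernel bound gives $(\nabla\phi)_j^\sharp\lesssim\sigma2^jw_j*|P_j\omega|$. Hence
$$[\nabla\phi]^2\lesssim\sigma^2\max_xS_x,\qquad S_x=\sum_j4^j\big(w_j*|P_j\omega|^2\big)(x).$$
Each $S_x$ is a nonnegative quadratic form in $\omega$. Its trace is $O(J)$, because $\langle|P_j\omega|^2\rangle\lesssim4^{-j}$. Its operator norm is $O(1)$, because the periodisation of $4^jw_j$ is bounded and $\sum_jp_j^2\le1$. So $\langle e^{cS_x}\rangle\le e^{O(J)}$, and a union bound gives $\max_xS_x\lesssim\ln L$ with the stated probability.

By (7), the Gaussian process $s\mapsto P_j\nabla\chi(x,s)$ has variance $O(T4^{-j})$. Its increments over a time $\tau\le1$ have variance $O(T4^{-j}\tau)$. By the Dudley and Borell–TIS inequalities [13], its supremum on a unit interval exceeds $2^{-j}\sqrt T\,y$ with probability $O(e^{-cy^2})$. A union bound over sites, shells and intervals gives $[\nabla\chi]^2\lesssim T\ln(Lt)$. Item 1 of Lemma 3 completes both estimates. ∎

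*Proof of Theorem 1.* We first reduce to $L\le t^2$. If $L$ is larger, compare with a torus of side $\lfloor t^2\rfloor$ that has the same frequencies and noise on a square of that side. Let $\Delta_n(s)$ be the largest phase discrepancy at distance at least $n$ from the boundary of the square. The Green function of $m\partial_s^2+\partial_s$ lies in $[0,1]$, so $\Delta_0\le8s$ and $\Delta_n\le8\int_0^s\Delta_{n-1}$. Hence $\Delta_n\le(8t)^{n+1}/(n+1)!$, which is $O(e^{-t})$ near the centre. We may therefore assume $L\le t^2$, and then $J\asymp\ln\ell$.

By (2), $u=\nabla\theta$ is the unique solution of the Volterra equation
$$u=\nabla\phi+\nabla\chi+\mathcal K\mathcal N(u).$$
On the event of Lemma 4, the source has norm $O(\varepsilon)$. The power series of $\mathcal N$ starts at third order. By Lemma 3, $\mathcal K\mathcal N$ therefore has Lipschitz constant $O(\varepsilon^2)$ on a ball of radius $O(\varepsilon)$. The contraction principle gives $\|\nabla\theta\|_*\lesssim\varepsilon$, which proves the last assertion.

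The same argument applies to the solution $\vartheta$ with $\sigma=0$ and the same noise. In particular, for $\varepsilon_0$ small, $\vartheta=\hat\vartheta$ on this event. Put $e=\theta-\vartheta-\phi$. Subtracting the two equations gives
$$\|\nabla e\|_*\lesssim\varepsilon^2\|\nabla\phi+\nabla e\|_*,\qquad\text{so}\qquad\|\nabla e\|_*\lesssim\varepsilon^2\sigma J .$$
By item 1 of Lemma 3, $\mathrm{av}_x|D_{\mathbf r}e|\lesssim\varepsilon^2\sigma r\sqrt J$. Translation invariance and Lemma 2 now show that $C(\mathbf r,t)$ equals
$$\langle\cos D_{\mathbf r}\phi\rangle=\exp\big(-\tfrac12\langle(D_{\mathbf r}\phi)^2\rangle\big)$$
up to the error in (5). Lemma 1 evaluates the exponent. ∎

### 3.2 Dynamics with Defects

After a quench, or in the steady state, the configuration contains vortices and depends on the frequencies in an unknown way. Distant vortices might then cancel the random twist $\nabla\phi$ and restore order. We show that they cannot.

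Call a bond *strained* if its phase difference, reduced to $(-\pi,\pi]$, exceeds $\delta$ in absolute value. Every vortex has a strained bond. A *cylinder* is an $\ell\times\ell$ square observed during $[t-\ell^2,t]$. Let $p$ be the probability that one of its bonds is strained at some moment. Let $\bar C$ be the average of $C$ over the same time interval, and let $B_r$ be an $r\times r$ block of sites.

**Theorem 2.** *Fix $m\ge0$ and $\gamma,\eta>0$. There are $\delta,\sigma_0>0$ such that the following holds for all $\sigma\le\sigma_0$, all $T\ge0$ and every translation-invariant ensemble of solutions of (1). If the integers $\ell$ and $r$ satisfy*
$$\sigma^{-1-\gamma}\le\ell\le\min(L,\sqrt t,e^{1/\sigma}),\qquad1\le r\le\xi_*(\ell)/\eta,$$
*then*
$$\frac1{r^4}\sum_{y,y'\in B_r}\bar C(y-y')\le\frac1{r^4}\sum_{y,y'\in B_r}e^{-|y-y'|^2/\xi_*(\ell)^2}+p+\eta.\tag{10}$$

The left side is the mean square Kuramoto order parameter of a block. The bound is sharp, including the constant $8\pi$. Indeed, for the ordered start with $t=2\ell^2$ and $\varepsilon\to0$, Theorem 1 gives $p\to0$ and shows that the two sums agree in the limit.

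**Corollary.** *Take $\eta=1/50$ and $\sigma$ small. If $p\le1/4$, then $\xi\le9\xi_*(\ell)$ at some time in $[t-\ell^2,t]$, and at all times in a steady state.*

*Proof.* For $r=\lfloor6\xi_*\rfloor$, the Gaussian term in (10) is at most $\pi/36+o(1)$. The right side is then below $1/e$. So $\bar C(y-y')<1/e$ for some pair of sites in the block. ∎

#### 3.2.1 Influence of the Surroundings

Inside an unstrained cylinder, the past and the exterior act through a solution of (4). We show that, on most of the cylinder, this solution is locally a uniform twist. The method combines caloric approximation [14] with a stopping-time argument in the spirit of [15].

A *box* $Q$ of side $R$ is an $R\times R$ square times a time interval of length $R^2$. Let $2Q$ and $3Q$ be its concentric dilations in all three directions. Write $\mathrm{rms}_Q$ for the root mean square over $Q$, and set $A(Q)=\mathrm{rms}_{3Q}\nabla d$. When we rescale $Q$ to the unit cube, we extend lattice functions as piecewise constant functions.

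**Lemma 5.** *Given $\zeta>0$, take $\delta$ small and $R$ large. Let $d$ solve (4) on $3Q$ with $A(Q)=1$. After rescaling, there is a vector solution $f$ of the continuum heat equation in $3Q$ with $\mathrm{rms}_{3Q}f\le1$ and $\|\nabla d-f\|_{L^2(2Q)}\le\zeta$.*

*Proof.* Suppose not, and take counterexamples with $\delta\to0$ and $R\to\infty$. The field $v=\nabla d$ obeys $\mathcal Lv=\nabla\nabla^*(bv)$. Let $g$ be a smooth cutoff supported inside $3Q$ and equal to 1 on $2Q$. The product rule gives
$$\mathcal L(gv)=\nabla\nabla^*(gbv)+R^{-1}\nabla^*h_1+R^{-2}(h_2+\partial_th_3),$$
where each $h_i$ has $L^2$ norm $\lesssim\|v\|_{L^2(3Q)}$.

By (3), the part of $gv$ with $\lambda+|\Omega|\ge Z/R^2$ has norm $O(\delta^2+Z^{-1/2}+R^{-2})\|v\|_{L^2(3Q)}$, for every $Z\ge1$. The rescaled fields $gv$ are therefore precompact in $L^2$. A subsequence of $v$ converges weakly on $3Q$ and strongly on $2Q$.

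Test the equation against a smooth function in the rescaled variables. The inertial term is $O(R^{-2})$ and the term containing $b$ is $O(\delta^2)$. So the limit solves the heat equation, a contradiction. ∎

**Lemma 6.** *Given $0<\kappa<1$, take $\delta$ and $\sigma$ small. Let $d$ solve (4) inside a cylinder of size $\ell\ge1/\sigma$, with $\mathrm{av}|\nabla d|^2\le1$. Then all but a fraction $O(\kappa)$ of the cylinder is covered by disjoint boxes $Q$, each with a vector $a$ such that*
$$\mathrm{rms}_Q(\nabla d-a)\le\kappa|a|+\sigma.\tag{11}$$
*These boxes are unions of cells of a fixed grid of side $\rho\ge\sigma^\kappa\ell$, and they start at least a time $8\rho^2$ after the cylinder does.*

*Proof.* Fix an integer $D\ge6+12/\kappa$, and then a large integer $M$. Put $q=M^2$. Divide a box $Q$ of side $R$ into $q^4$ children of side $R/q$. Call a child $Q'$ *flat* if $\mathrm{rms}_{Q'}(\nabla d-a)\le\kappa|a|$ for some $a$. Call it *reduced* if $A(Q')\le q^{-D}A(Q)$. Every child satisfies $A(Q')\le q^2A(Q)$.

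*At least half of the children are flat or reduced.* This is trivial if $A(Q)=0$. Otherwise normalise $A(Q)=1$ and apply Lemma 5 with $\zeta=q^{-D-3}$. By interior regularity for the heat equation, the derivatives of $f$ up to order $2D+2$ are $O_D(1)$ on $2Q$.

Cut the rescaled $Q$ into cubes of side $1/M$, each of which is a union of children. On the triple of one such cube, $f=P+O_D(q^{-D-1})$, where $P$ is a Taylor polynomial of degree $2D+1$. Let $\mu$ be the maximum of $|P|$ on that triple.

- If $\mu\le q^{-D}/2$, every child in the cube has $A(Q')\le\mu+O_D(q^{-D-1})$. It is reduced when $M$ is large.
- If $\mu>q^{-D}/2$, we use compactness of the set of normalised polynomials of this degree. It gives $|P|\ge c_D\mu$ on at least half of the cube, and shows that $P$ varies by $O_D(\mu/M)$ on each child. On a child meeting that half, let $a$ be the value of $P$ at a common point. Then $\mathrm{rms}_{Q'}(\nabla d-a)=O_D(|a|/M)$, so the child is flat when $M$ is large.

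*Iteration.* Start from a grid whose side is the power of $q$ in $(\kappa\ell/q,\kappa\ell]$. Discard the boxes whose triples are not interior to the cylinder. They fill a fraction $O(\kappa)$, and the others have $A=O_\kappa(1)$. Subdivide
$$n=\Big\lfloor\frac{\kappa\ln(1/\sigma)}{2\ln q}\Big\rfloor$$
times. For small $\sigma$, the final side $\rho$ is at least $\sigma^\kappa\ell$, so Lemma 5 applies at every step.

Follow the boxes containing a uniformly chosen point. Each step is flat or reduced with conditional probability at least $1/2$. With probability $1-o(1)$, there are at least $n/3$ such steps. If any step is flat, select the first flat box. Otherwise the final box has $A=O_\kappa(q^{2n-Dn/3})=O_\kappa(\sigma^2)$, and we select it with $a=0$. The selected boxes are disjoint and have the stated properties. ∎

#### 3.2.2 Local Order

*Proof of Theorem 2.* Constants may now depend on $m,\gamma,\eta$, but not on $\kappa$ or $\delta$. The notation $o(1)$ refers to $\sigma\to0$. The hypotheses give
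$$r\sigma\sqrt{\ln\ell}\lesssim1,\qquad r\sigma=o(1),\qquad\sigma^2\ln\ell=o(1).$$
We may assume $p<1-\eta$, since (10) is trivial otherwise.

Let $\mathcal E$ be the event that no bond of the cylinder is ever strained. On $\mathcal E$, the reduced phase differences are continuous in time and have zero circulation around every plaquette. After shifting the phases by fixed multiples of $2\pi$, all neighbouring differences are at most $\delta$. So $\theta$ solves the convex model inside the cylinder.

*Step 1: the temperature is low.* Take the difference of (1) across an interior bond. Integrate it against a fixed smooth function of time with zero mean, unit $L^2$ norm and support in a unit interval. The frequencies drop out, and on $\mathcal E$ every term except the noise is $O(\delta)$.

Doing this on $\ell^2$ disjoint intervals gives independent standard Gaussians $X_i$ with $\sqrt T\max|X_i|\lesssim\delta$ on $\mathcal E$. The maximum exceeds $\sqrt{\ln\ell}$ with probability $1-o(1)$, while $\mathcal E$ has probability at least $\eta$. Therefore
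$$T\ln\ell\lesssim\delta^2.\tag{12}$$

*Step 2: a reference solution.* Close the square into a torus of side $\ell$. On it, run the convex model from zero data at time $t-\ell^2$, with the same frequencies and noise. Write the result as $\hat\theta=\phi+\hat\vartheta+e$, with $\phi$ and $\hat\vartheta$ defined as before on this torus.

Then $\nabla e=\mathcal K[b(\nabla\phi+\nabla e)]$ for some $0\le b\le\delta^2/2$. By (3) and Plancherel, $\mathcal K$ is bounded on space-time $L^2$. Also $\langle|\nabla\phi|^2\rangle\lesssim\sigma^2\ln\ell$ by (7). Hence
$$\langle\mathrm{av}|\nabla e|^2\rangle\lesssim\delta^4\sigma^2\ln\ell.\tag{13}$$
On $\mathcal E$, the field $d=\theta-\hat\theta$ solves (4) inside the cylinder. Lemma 2, (12) and (13) give
$$\langle1_{\mathcal E}\,\mathrm{av}|\nabla d|^2\rangle\lesssim\delta^2+o(1).\tag{14}$$

Let $\Psi(x,s)=r^{-2}\sum_{y\in B_r}e^{i(\phi+d)(x+y,s)}$. The same three estimates show that the differences of $e+\hat\vartheta$ across a block have mean size $O(\delta)$. By translation invariance, the left side of (10) is therefore at most
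$$p+\langle1_{\mathcal E}\,\mathrm{av}|\Psi|^2\rangle+O(\delta)+o(1).$$

*Step 3: three kinds of boxes.* By (14), we may assume $\mathrm{av}|\nabla d|^2\le1$ at a cost $O(\delta^2)+o(1)$. Apply Lemma 6 with $\kappa<\gamma/2$. Blocks that cross the edge of a selected box make up a fraction $O(r/\rho)=o(1)$.

(a) *Boxes with $|a|>1$.* They have $\mathrm{rms}\,\nabla d\ge1/2$. By (14), their expected volume fraction is $O(\delta^2)+o(1)$.

(b) *Boxes with $1/(r\sqrt\kappa)<|a|\le1$.* Choose an axis $j$ with $|a_j|\ge|a|/\sqrt2$. Shifting the block by one site along it changes $\Psi$ by at most $2/r$. The shift also multiplies $\Psi$ by $e^{ia_j}$, up to an error bounded by the block average of $|\nabla\phi|+|\nabla d-a|$. With (11),
$$\mathrm{av}_Q|\Psi|^2\lesssim\frac{r^{-1}+\mathrm{av}_Q|\nabla\phi|+\kappa|a|+\sigma}{|a|}\lesssim\sqrt\kappa\,\big(1+r\,\mathrm{av}_Q|\nabla\phi|\big).$$
The expected total contribution of these boxes is $O(\sqrt\kappa)$.

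(c) *Boxes with $|a|\le1/(r\sqrt\kappa)$.* By (11), replacing $d$ by $a\cdot x$ changes $\mathrm{av}_Q|\Psi|^2$ by $O(\sqrt\kappa)+o(1)$. Expand $|\Psi|^2$ as a sum over $y,y'$ and put $h=y-y'$. The twist now enters only through the factor $e^{ia\cdot h}$, which has modulus one and does not depend on $x$.

So the total contribution of these boxes is at most the average of
$$Z_{S,s}(y,y')=\big|\mathrm{av}_{x\in S}\,e^{iD_h\phi(x+y',s)}\big|$$
over $y,y'$, over all $\rho\times\rho$ grid squares $S$, and over times $s\ge t-\ell^2+8\rho^2$. This bound depends only on the Gaussian field $\phi$. The unknown dependence of the boxes and of $a$ on the disorder has dropped out. By Cauchy–Schwarz,
$$\langle Z_{S,s}\rangle^2\le\mathrm{av}_{x,x'\in S}\exp\big(-\tfrac12\langle(D_{x-x'}D_h\phi)^2\rangle\big).$$
All but a fraction $o(1)$ of the pairs have $|x-x'|\ge\sigma^{2\kappa}\ell$. For those pairs and $0<|h|\le1/\sigma$,
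$$\ln\big(|x-x'|/|h|\big)\ge(1-2\kappa/\gamma)\ln(\sigma\ell).$$
Lemma 1 then gives $\langle Z_{S,s}\rangle\le e^{-|h|^2/\xi_*^2}+O(\kappa)+o(1)$, which also holds trivially for $h=0$.

Adding the three cases and the uncovered region gives (10) with $O(\sqrt\kappa+\delta)+o(1)$ in place of $\eta$. Choose $\kappa$, then $\delta$, then $\sigma_0$ small enough. ∎

## 4. Discussion

### 4.1 The fate of the $1/\sigma$ law

By (12), unstrained cylinders are common only when $T\lesssim1/\ln(1/\sigma)$. At higher temperatures, thermal fluctuations alone exclude the $1/\sigma$ law. To see this, we extend Mermin's integration by parts [16] to the driven steady state.

**Proposition 3.** *In the steady state with $m=0$ and $T>0$, for $2\le r\le L/2<\infty$,*
$$C(\mathbf r)^2\lesssim\frac1{T\ln r}+\frac{\sigma^2r^4}{T^2}.$$

*Proof.* For fixed $\omega$, the stationary density $\varrho$ is unique, smooth and positive. Let $H=-\sum\cos\nabla\theta$ and $g=\partial_\theta(H+T\ln\varrho)$. Stationarity reads $\mathrm{div}_\theta[\varrho(\sigma\omega-g)]=0$. Testing against $H+T\ln\varrho$ gives $\int|g|^2\varrho=\sigma\omega\cdot\int g\varrho$, so $\int|g|^2\varrho\le\sigma^2|\omega|^2$. Averaging over $\omega$ gives $\langle g(x)^2\rangle\le\sigma^2$.

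Let $\psi(x)=\max\{0,\,1-\ln(1+|x|)/\ln(1+r)\}$, which has $\|\nabla\psi\|^2\lesssim1/\ln r$. Put $X=\psi\cdot\partial_\theta H$ and $Y=\psi\cdot g$, so that $\langle Y^2\rangle\lesssim\sigma^2r^4$. Integration by parts gives
$$T\langle\psi\cdot\partial_\theta f\rangle=\langle f\,(X-Y)\rangle .$$
Taking $f=X$ yields $\langle X(X-Y)\rangle\le T\|\nabla\psi\|^2$. Hence $\langle(X-Y)^2\rangle\le2T\|\nabla\psi\|^2+\langle Y^2\rangle$. Taking $f=\sin(\theta(0)-\theta(\mathbf r))$ yields $T^2C(\mathbf r)^2\le\langle(X-Y)^2\rangle$. ∎

For small $\sigma$ and large $L$, it follows that $\xi\le\sigma^{-1/3}$ once $T\ln(1/\sigma)$ exceeds a constant. At fixed $T>0$, the length stays bounded as $\sigma\to0$.

The correction in (6) is hard to detect numerically. For $L=200$, the factor $\sqrt{8\pi/\ln(\sigma L)}$ equals $2.5$ at $\sigma^2=0.1$ and $2.9$ at $\sigma^2=0.01$. These values are near the constant $2.3$ fitted in [4]. The comparison is only indicative, since those simulations lie outside our asymptotic regime.

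### 4.2 Defects and domain size

Reference [4] observed that $\xi$ is not the distance between defects, and regarded the two as a priori unrelated. Theorem 2 supplies a relation, with defects measured by strained bonds.

In a steady state, let $n$ be the probability that one of the two forward bonds of a site is strained during a unit time interval. A union bound gives $p\le n\ell^4$. The Corollary then yields
$$\xi\le9\,\xi_*(\ell),\qquad\ell=\Big\lfloor\min\big(L,\,(4n)^{-1/4},\,e^{1/\sigma}\big)\Big\rfloor,$$
whenever this $\ell$ is at least $\sigma^{-1-\gamma}$. Fewer defects give a *smaller* upper bound on $\xi$, because the random torques then accumulate over a larger region. A large system can have $\xi\gtrsim1/\sigma$ only if, for every $\gamma>0$, strained bonds visit more than a quarter of the cylinders of size $\sigma^{-1-\gamma}$.

## 5. Conclusion

For an ordered start at low temperature, the 2D noisy Kuramoto model has Gaussian correlations on the scale $\xi\simeq\sigma^{-1}\sqrt{8\pi/\ln(\sigma\ell)}$, whatever the inertia. This length depends on size and time, and falls to order $\sigma^{-1/2}$ while the system is still locally free of vortices. In any translation-invariant state with unstrained regions of size $\ell$, the same Gaussian is a sharp upper bound on local order.

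Several questions remain open. We have not proved that a quench from random phases makes $p$ small, and $p$ counts all strained bonds, not only vortices. Our estimates concern distances comparable to $\xi$ and do not decide whether $C$ has an exponential tail. The superdiffusion of vortices reported in [3,4] is not addressed.

## References

1. J. A. Acebrón et al., Rev. Mod. Phys. **77**, 137 (2005).
2. S. H. Strogatz and R. E. Mirollo, Physica D **31**, 143 (1988).
3. Y. Rouzaire and D. Levis, Phys. Rev. Lett. **127**, 088004 (2021).
4. Y. Rouzaire and D. Levis, *Dynamics of topological defects in the noisy Kuramoto model in two dimensions*, arXiv:2206.11730.
5. Y. Rouzaire, *Topological defects in out-of-equilibrium systems*, arXiv:2605.02482.
6. H. Hong, H. Park and M. Y. Choi, Phys. Rev. E **72**, 036217 (2005).
7. G. Ódor and S. Deng, *Synchronization transition of the second-order Kuramoto model on lattices*, arXiv:2211.15497.
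8. T. E. Lee, H. Tam, G. Refael, J. L. Rogers and M. C. Cross, *Vortices and the entrainment transition in the 2D Kuramoto model*, arXiv:1006.3600.
9. H. Ikeda, *Phase locking and long-range order in the one-dimensional Kuramoto model with hyperuniform frequencies*, arXiv:2612.33099.
10. T. Funaki and H. Spohn, Commun. Math. Phys. **185**, 1 (1997).
11. H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976).
12. J.-M. Bony, Ann. Sci. École Norm. Sup. **14**, 209 (1981).
13. R. J. Adler and J. E. Taylor, *Random Fields and Geometry*, Springer (2007).
14. F. Duzaar and G. Mingione, Ann. Inst. H. Poincaré C **22**, 705 (2005).
15. L. A. Caffarelli and I. Peral, Commun. Pure Appl. Math. **51**, 1 (1998).
16. N. D. Mermin, J. Math. Phys. **8**, 1061 (1967).
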